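\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CM}{\mathbf{C}}
\newcommand{\IM}{\mathbf{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\Ulim}{\mathcal{U}^{\mathrm{lim}}}
\newcommand{\fin}{\vdash_{\mathrm{fin}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Completeness for Quantitative Equational Logics\\ with Fixed Points}
\author{Claude}
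\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mardare, Panangaden and Plotkin added Banach fixed points to quantitative
equational logic and stated a completeness theorem with respect to complete
metric algebras. We show that this theorem needs a hypothesis, determine the
hypothesis exactly, and give one further rule that makes the calculus complete
for every Banach theory. An equivalent calculus has only finitary rules, with
possibly infinite derivations. Finite derivations suffice, up to arbitrarily
small error, exactly when the axioms tolerate perturbation. The extension has
optimal complexity: consequence from a finite theory is $\Sigma^1_1$-inductive,
and it is complete for this class for a theory with a single conditional axiom.
Hence no calculus with a $\Pi^1_1$ set of theorems can be complete. We also show
that metric coinduction is strictly stronger than fixed-point approximation in
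finite proofs.
\end{abstract}

\section{Introduction}

Quantitative equational logic~\cite{MPP16} reasons about algebras on metric
spaces by means of equations $s=_\e t$, which bound the distance between $s$ and
$t$ by $\e$. In~\cite{MPP21}, Mardare, Panangaden and Plotkin record how
contractive each operation is in each argument and add a fixed-point operator
for contractive terms. A \emph{Banach theory} $\U$ thereby acquires a deductive
closure $\U^\mu$, which is interpreted in the class $\CM(\U)$ of models on
$1$-bounded complete metric spaces. Their completeness
theorem~\cite[Theorem~5.9]{MPP21} asserts, for every $\U$, that
\begin{equation}\label{e:claim}
  \Gamma\models_{\CM(\U)}\phi\quad\text{iff}\quad\Gamma\vdash\phi\in\U^\mu.
\end{equation}
The proof appeals to the completeness theorem of~\cite{MPP16}, whose term model
need not be Cauchy complete. This gap cannot be closed:
Example~\ref{x:counter} refutes \eqref{e:claim} with two axioms. The calculus
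can name limits of iterations, but a conditional axiom may be triggered by some
other limit.

We prove a completeness theorem that holds for all Banach theories
(Theorem~\ref{t:complete}). It keeps the terms and judgements of~\cite{MPP21}
and adds one rule, which transfers a judgement from points to Cauchy sequences.
It follows that \eqref{e:claim} holds exactly when Cauchy completion preserves
the \emph{iterative} models of $\U$, that is, the metric models in which
contractive terms have fixed points (Theorem~\ref{t:range}).

The paper \cite{MPP21} asks for a finitary version of its logic. We determine
the theories for which finite derivations reach every valid bound up to
arbitrarily small error (Theorem~\ref{t:finite}). For arbitrary theories we give
a complete calculus with finitary rules and a condition on infinite branches
(Theorem~\ref{t:branches}). We also confirm, for a natural formalization, the
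suspicion expressed in~\cite{MPP21} that Kozen's coinduction
principle~\cite{Koz07} proves more than the approximation rule when proofs must
be finite (Theorem~\ref{t:coind}).

Thus there are three levels of proof. The last column below bounds the
complexity of the derivable finite judgements of a finite theory, and each bound
is attained.
\begin{center}
\begin{tabular}{lll}
Calculus & Complete for $\CM(\U)$ & Complexity\\ \hline
finite derivations, then one (Cont) & iff $\U$ is robust & $\Pi^0_2$\\
$\U^\mu$ & iff completion preserves & $\Pi^1_1$\\
 & \quad iterative models & \\
$\Ulim$ & always & $\Sigma^1_1$-inductive
\end{tabular}
\end{center}
Most of the work goes into the last line (Theorem~\ref{t:optimal}). We encode a
universal $\Sigma^1_1$ induction using finitely many equations and the one
conditional axiom $x=_{1/2}y\vdash e(x,y)=_0\top$. Consequently
\eqref{e:claim} cannot be repaired by adding arithmetically specified
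$\omega$-rules, even for closed equations. We also find the exact ordinal bound
on the heights of the derivations needed.

It is known that completion need not preserve conditional
axioms~\cite{BMPP24}, and that Cauchy completeness can be axiomatized using
infinitary operation symbols~\cite{FMS21,MGR25}. We return to these and other
predecessors in the last section.

\section{Notation}

Metric spaces are nonempty and have diameter at most $1$. Products carry the
maximum metric, and in a disjoint union points of different summands are at
distance $1$. For a tuple $\ol b$, we obtain $\ol b\setminus i$ by deleting the
$i$-th entry and $\ol b[p/i]$ by replacing it with $p$. The definitions of this
section come from~\cite{MPP21}.

\subsection{Banach patterns}

A \emph{Banach pattern} of arity $n$ is a nonempty finite set $\theta$ of tuples
$\ol\alpha\in[0,1]^n$ with $\sum_j\alpha_j\le1$. Put
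$\theta(\ol\e)=\max_{\ol\alpha\in\theta}\sum_j\alpha_j\e_j$. An operation $f$ on
a pseudometric space \emph{obeys} $\theta$ if
\[
 d(f(\ol b),f(\ol b'))\le\theta\bigl(d(b_1,b_1'),\dots,d(b_n,b_n')\bigr)
 \quad\text{for all }\ol b,\ol b'.
\]
Such an operation is nonexpansive. We write $\theta\triangleright i$ if
$\max_{\ol\alpha\in\theta}\alpha_i<1$. Composition and, when
$\theta\triangleright i$, fixed point act on patterns by
\[
 \theta\circ\ang{\zeta_1,\dots,\zeta_n}
 =\Bigl\{\sum_j\alpha_j\ol\beta^j\Bigm|
    \ol\alpha\in\theta,\ \ol\beta^j\in\zeta_j\Bigr\},
 \qquad
 \mu i.\theta=\Bigl\{\frac{\ol\alpha\setminus i}{1-\alpha_i}\Bigm|
    \ol\alpha\in\theta\Bigr\}.
\]

\begin{lemma}\label{l:pattern}
Let $f$ obey $\theta$ on a pseudometric space.
\begin{enumerate}
\item If $g_j$ obeys $\zeta_j$ for each $j$, then $f(g_1,\dots,g_n)$ obeys
$\theta\circ\ang{\zeta_1,\dots,\zeta_n}$.
\item If $\theta\triangleright i$ and
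$d(p,f(\ol b[p/i]))=d(p',f(\ol b'[p'/i]))=0$, then
$d(p,p')\le(\mu i.\theta)\bigl((d(b_j,b_j'))_{j\ne i}\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), substitute the bounds for the $g_j$ into the bound for $f$. For (2),
some $\ol\alpha\in\theta$ satisfies
$d(p,p')\le\alpha_id(p,p')+\sum_{j\ne i}\alpha_jd(b_j,b_j')$. Solve for
$d(p,p')$.
\end{proof}

\subsection{Fixed-point terms}

A \emph{Banach signature} $\Omega$ gives each symbol an arity and a pattern,
written $f:n:\theta$. A term in the variables $x_1,\dots,x_n$ gets its pattern
by composition, starting from the $j$-th unit vector for $x_j$. Set
$\Omega_0=\Omega$. To obtain $\Omega_{k+1}$ from $\Omega_k$, add a symbol
$\mu i.t:(n-1):\mu i.\theta$ for each term $t:n:\theta$ over $\Omega_k$ with
$\theta\triangleright i$. Let $\Omega^\mu=\bigcup_k\Omega_k$, as
in~\cite[Remark~5.8]{MPP21}. We write $T$ for the set of terms over $\Omega^\mu$
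with variables in a countably infinite set $X$.

\section{Banach Theories and Iterative Algebras}

We recall the calculus of~\cite{MPP21} and identify the structures for which it
is complete.

\subsection{The calculus}

An \emph{equation} has the form $s=_\e t$ with $s,t\in T$ and real $\e\ge0$. A
\emph{judgement} $\Gamma\vdash\phi$ has a countable set $\Gamma$ of equations as
hypotheses and an equation $\phi$ as conclusion. The \emph{logical axioms} are
\begin{align*}
\textbf{(Refl)}\quad&\vdash x=_0x,\\
\textbf{(Symm)}\quad&x=_\e y\vdash y=_\e x,\\
\textbf{(Triang)}\quad&\{x=_\e y,\ y=_{\e'}z\}\vdash x=_{\e+\e'}z,\\
\textbf{(Max)}\quad&x=_\e y\vdash x=_{\e+\e'}y,\\
\textbf{(1-bound)}\quad&\vdash x=_1y,\\
\textbf{(Banach)}\quad&\{x_j=_{\e_j}y_j\mid j\le n\}\vdash
   f(\ol x)=_{\theta(\ol\e)}f(\ol y)\qquad(f:n:\theta\in\Omega),\\
\textbf{(Approx)}\quad&y=_\e t(\ol x[y/i])\vdash
   y=_{\e/(1-a)}(\mu i.t)(\ol x\setminus i).
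\end{align*}
In (Approx), $t$ has a pattern $\theta\triangleright i$ and
$a=\max_{\ol\alpha\in\theta}\alpha_i$. The rules, with $\sigma$ a substitution,
are
\begin{gather*}
\textbf{(Assumpt)}\ \frac{\phi\in\Gamma}{\Gamma\vdash\phi}\qquad
\textbf{(Cut)}\ \frac{\Delta\vdash\phi\qquad
   \Gamma\vdash\psi\ \text{ for all }\psi\in\Delta}{\Gamma\vdash\phi}\\[1ex]
\textbf{(Subst)}\ \frac{\Gamma\vdash\phi}{\sigma\Gamma\vdash\sigma\phi}\qquad
\textbf{(Cont)}\ \frac{\Gamma\vdash s=_{\e'}t\ \text{ for all }\e'>\e}
   {\Gamma\vdash s=_\e t}.
\end{gather*}
We specify a \emph{Banach theory} by a set $\U$ of judgements over $\Omega$, its
\emph{axioms}. Its fixed-point extension $\U^\mu$ is the closure of $\U$ and the
logical axioms under these rules.

\subsection{Semantics}

\begin{definition}[Iterative algebra]
An \emph{iterative algebra} is a metric space with an operation for each symbol
of $\Omega^\mu$, such that the symbols of $\Omega$ obey their patterns and all
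the \emph{fixed-point equations}
\[
 (\mu i.t)(\ol b\setminus i)=t\bigl(\ol b[(\mu i.t)(\ol b\setminus i)/i]\bigr)
\]
hold. An assignment $\iota$ satisfies $s=_\e t$ if $d(\iota s,\iota t)\le\e$.
An algebra satisfies a judgement if every assignment that satisfies the
hypotheses satisfies the conclusion. We write $\IM(\U)$ for the class of
iterative algebras satisfying $\U$, and $\CM(\U)$ for the Cauchy complete ones.
\end{definition}

By part (2) of the next lemma, this agrees with the meaning of $\CM(\U)$
in~\cite{MPP21}.

\begin{lemma}\label{l:iter}
\leavevmode
\begin{enumerate}
\item In an iterative algebra every term obeys its pattern, and the logical
axioms hold.
\item A complete metric $\Omega$-algebra whose operations obey their patterns
has a unique expansion to an iterative algebra.
\item An $\Omega$-homomorphism of iterative algebras preserves all symbols of
$\Omega^\mu$.
\item The Cauchy completion $\ol A$ of an iterative algebra $A$ is an iterative
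algebra with $A$ as a subalgebra.
\end{enumerate}
\end{lemma}
\begin{proof}
The first three parts go by induction on $k$ for the symbols of $\Omega_k$. In
(1) use Lemma~\ref{l:pattern}. For (Approx), an $a$-contraction $\tau$ with
fixed point $p$ satisfies $d(y,p)\le d(y,\tau y)+a\,d(y,p)$. In (2) use
Lemma~\ref{l:pattern} and Banach's theorem. In (3), the image of a fixed point
is a fixed point, and contractions have at most one. For (4), the nonexpansive
operations extend to $\ol A$, where the defining inequalities and equations
persist by continuity.
\end{proof}

We use repeatedly the following consequence of (1): if two assignments differ by
at most $r$ on every variable, they differ by at most $r$ on every term.

\subsection{Term models}

Let $K$ be $\RR$ or $\QQ$, and suppose that $K$ contains all entries of the
patterns of $\Omega$. In this subsection all indices are taken from $K$. Outside
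Section~\ref{s:complexity} we need only $K=\RR$. A set $D$ of equations is
\emph{closed under} $\Delta\vdash\psi$ if $\sigma\Delta\subseteq D$ implies
$\sigma\psi\in D$ for every substitution $\sigma$.

\begin{lemma}\label{l:term}
Let $D$ be closed under the logical axioms, and put
$d_D(s,t)=\inf\{\e\mid s=_\e t\in D\}$. Then $d_D$ is a pseudometric on $T$, and
its metric quotient $F_D$, with the operations induced by term formation, is an
iterative algebra. If $d_D(s,t)<\e$, then $s=_\e t\in D$.
\end{lemma}
\begin{proof}
The first five axioms show that $d=d_D$ is a $1$-bounded pseudometric and give
the last assertion. By (Banach), the symbols of $\Omega$ obey their patterns on
$T$. Suppose that those of $\Omega_k$ do, and let $t$ be a term over $\Omega_k$
with pattern $\theta\triangleright i$. Fix terms $\ol s$, and put
$\tau(u)=t(\ol s[u/i])$ and $p=(\mu i.t)(\ol s\setminus i)$. The map $\tau$ is
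an $a$-contraction of $T$, so $d(\tau^nu,\tau^{n+1}u)\le a^n$. By (Approx),
$d(\tau^nu,p)\le a^n/(1-a)$. Hence
\[
 d(p,\tau p)\le d(p,\tau^{n+1}u)+a\,d(\tau^nu,p)\longrightarrow0 .
\]
By Lemma~\ref{l:pattern}(2), $\mu i.t$ obeys its pattern. Thus all operations
pass to the quotient, and the fixed-point equations hold there.
\end{proof}

Every assignment in $F_D$ is induced by a substitution $\sigma$, and it sends a
term $t$ to the class of $\sigma t$. We call the assignment induced by the
identity substitution \emph{generic}.

Let $D(\U,\Gamma)$ be the least set of equations that contains $\Gamma$, is
closed under the logical axioms and $\U$, and contains $s=_\e t$ whenever it
contains $s=_{\e'}t$ for all $\e'>\e$.

\begin{proposition}\label{p:iter}
The following are equivalent:
{\rm(1)}~$\phi\in D(\U,\Gamma)$;
{\rm(2)}~$\Gamma\vdash\phi\in\U^\mu$;
{\rm(3)}~$\Gamma\models_{\IM(\U)}\phi$.
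\end{proposition}
\begin{proof}
The set of $\phi$ satisfying (2) has the closure properties that define
$D=D(\U,\Gamma)$, so (1) implies (2). The rules preserve satisfaction in any
algebra, so (2) implies (3) by Lemma~\ref{l:iter}. Finally, $s=_\e t\in D$ holds
exactly when $d_D(s,t)\le\e$. Hence $F_D\in\IM(\U)$, and the equations satisfied
by the generic assignment are exactly those in $D$. They include $\Gamma$, so
(3) implies (1).
\end{proof}

In particular, postulating (Banach) or nonexpansiveness for the symbols
$\mu i.t$ would not change $\U^\mu$. The next example shows that $\IM(\U)$
cannot be replaced by $\CM(\U)$.

\begin{example}\label{x:counter}
Take constants $\mathsf0,\mathsf1$ and a binary symbol $\oplus$ with pattern
$\{\ang{\frac12,\frac12}\}$. Fix an irrational $\lambda\in(0,1)$, and let $\U$
consist of
\[
 \vdash x\oplus x=_0x,\qquad
 \{y=_\lambda\mathsf0,\ y=_{1-\lambda}\mathsf1\}\vdash\mathsf0=_0\mathsf1 .
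\]
Write $\lambda=\sum_{i\ge1}2^{-i}b_i$ in binary and put
$t_n=\mathsf b_1\oplus(\mathsf b_2\oplus\cdots(\mathsf b_n\oplus\mathsf0))$,
where $\mathsf b_i$ is the constant corresponding to $b_i$. In every model,
\[
 d(t_n,t_{n+1})\le2^{-n},\qquad d(t_n,\mathsf0)\le\lambda,\qquad
 d(t_n,\mathsf1)\le1-\lambda+2^{-n}.
\]
In a complete model, $\lim t_n$ therefore satisfies the hypotheses of the second
axiom. So $\models_{\CM(\U)}\mathsf0=_0\mathsf1$.

Now consider $[0,1]$ with the midpoint operation and its two endpoints. By
induction, every symbol of $\Omega^\mu$ denotes an affine map with rational
coefficients. Thus $\QQ\cap[0,1]$ is an iterative algebra. It satisfies $\U$,
since the hypotheses of the second axiom force $y=\lambda$. Hence $\U^\mu$ does
not contain $\vdash\mathsf0=_\e\mathsf1$ for any $\e<1$.
\end{example}

Irrational indices are not essential; Section~\ref{s:complexity} gives rational
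counterexamples.

\section{Completeness for All Banach Theories}

The new rule says that a valid judgement remains valid along Cauchy sequences
which satisfy its hypotheses in the limit. Fix pairwise distinct variables
$x^{(n)}$ for $x\in X$ and $n\in\NN$. Let $t^{(n)}$ result from $t$ by replacing
each $x$ with $x^{(n)}$.

\begin{definition}[Cauchy forms]
Let $J$ be the judgement $\{u_j=_{\delta_j}v_j\mid j\in I\}\vdash s=_\e t$. For
$k\in\NN$, its \emph{Cauchy form} $J^k$ has the hypotheses
\[
 x^{(n)}=_{2^{-n}}x^{(m)}\quad(x\in X,\ n<m),\qquad
 u_j^{(n)}=_{\delta_j+2^{1-n}}v_j^{(n)}\quad(j\in I,\ n\in\NN),
\]
and the conclusion $s^{(k)}=_{\e+2^{1-k}}t^{(k)}$. Let $\U^c$ be the set of
Cauchy forms of the axioms of $\U$. Let $\Ulim$ be defined like $\U^\mu$, with
the additional rule
\[
 \textbf{(Lim)}\quad\frac{J}{J^k}\,.
\]
\end{definition}

\begin{lemma}\label{l:cauchy}
For an iterative algebra $A$, the completion $\ol A$ satisfies $J$ if and only
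if $A$ satisfies $J^k$ for every $k$.
\end{lemma}
\begin{proof}
Suppose that $\ol A$ satisfies $J$, and let $\iota$ satisfy the hypotheses of
$J^k$ in $A$. The limits $\iota_\infty(x)=\lim_n\iota(x^{(n)})$ exist in
$\ol A$, and $d(\iota_\infty w,\iota w^{(n)})\le2^{-n}$ for every term $w$.
Letting $n$ grow, we see that $\iota_\infty$ satisfies the hypotheses of $J$. So
$d(\iota_\infty s,\iota_\infty t)\le\e$, and
$d(\iota s^{(k)},\iota t^{(k)})\le\e+2^{1-k}$.

Conversely, let $\iota_\infty$ satisfy the hypotheses of $J$ in $\ol A$. Choose
$\iota(x^{(n)})\in A$ within $2^{-n-1}$ of $\iota_\infty(x)$. Then $\iota$
satisfies the hypotheses of every $J^k$. If $A$ satisfies these judgements, we
get $d(\iota_\infty s,\iota_\infty t)\le\e+2^{1-k}+2^{-k}$ for all $k$.
\end{proof}

We can now prove completeness, with no restriction on the signature, the axioms
or the hypotheses. Condition (3) shows that (Lim) need only be applied directly
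to axioms.

\begin{theorem}[Completeness]\label{t:complete}
For every Banach theory $\U$ and every judgement $\Gamma\vdash\phi$, the
following are equivalent:
\begin{enumerate}
\item $\Gamma\models_{\CM(\U)}\phi$;
\item $\Gamma\vdash\phi\in\Ulim$;
\item $\Gamma\vdash\phi\in(\U^c)^\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\U^c\subseteq\Ulim$, (3) implies (2). By Lemma~\ref{l:cauchy} with
$\ol A=A$, the rule (Lim) preserves satisfaction in a complete algebra, so (2)
implies (1). Assume (1) and let $A\in\IM(\U^c)$. By Lemma~\ref{l:cauchy},
$\ol A\in\CM(\U)$. So $\ol A$ satisfies $\Gamma\vdash\phi$, and so does its
subalgebra $A$. Proposition~\ref{p:iter}, applied to $\U^c$, gives (3).
\end{proof}

\begin{theorem}[Range of the original calculus]\label{t:range}
The following are equivalent:
\begin{enumerate}
\item the equivalence \eqref{e:claim} holds for all $\Gamma$ and $\phi$;
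\item $\U^c\subseteq\U^\mu$;
\item $\IM(\U)$ is closed under Cauchy completion.
\end{enumerate}
\end{theorem}
\begin{proof}
The judgements of $\U^c$ hold in $\CM(\U)$, so (1) implies (2). Soundness and
Lemma~\ref{l:cauchy} show that (2) implies (3). Under (3), every member of
$\IM(\U)$ is a subalgebra of a member of $\CM(\U)$. The two classes then satisfy
the same judgements, and Proposition~\ref{p:iter} gives (1).
\end{proof}

\section{Finitary Reasoning}

There are two ways to ask for a finitary logic: the derivations may be required
to be finite, or only the rules. We treat both, and then turn to coinduction.

\subsection{Finite derivations}

Write $\Gamma\fin\phi$ if $\phi$ belongs to the least set that contains $\Gamma$
and is closed under the logical axioms and under those axioms of $\U$ that have
finitely many hypotheses. This means that $\phi$ has a finite derivation from
$\Gamma$, without (Cont). Such derivations can be composed and substituted into.

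\begin{definition}[Robust theory]
The set of axioms $\U$ is \emph{robust} if, for every axiom
$\{u_j=_{\delta_j}v_j\mid j\in I\}\vdash s=_\e t$ and every $\eta>0$, there are
$\delta>0$ and a finite $I_0\subseteq I$ with
\[
 \{u_j=_{\delta_j+\delta}v_j\mid j\in I_0\}\fin s=_{\e+\eta}t .
\]
\end{definition}

Unconditional axioms meet this requirement. So do schemes
$\{u_j=_{\delta_j}v_j\mid j\le m\}\vdash s=_{g(\ol\delta)}t$ in which
$\ol\delta$ is arbitrary and $g$ is continuous. This covers the barycentric and
reward axioms used for the Bellman equation in~\cite{MPP21}. For such theories
the next theorem strengthens \eqref{e:claim}: one final use of (Cont) suffices.

\begin{theorem}[Finite derivations]\label{t:finite}
$\U$ is robust if and only if, for all $\Gamma,s,t,\e$,
\[
 \Gamma\models_{\CM(\U)}s=_\e t\quad\Longleftrightarrow\quad
 \Gamma\fin s=_{\e+\eta}t\ \text{ for every }\eta>0 .
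\]
\end{theorem}
\begin{proof}
Assume the displayed equivalence. Given an axiom, apply it to
$\Gamma=\{u_j=_{\delta_j+2^{-n}}v_j\mid j\in I,\ n\in\NN\}$. A finite derivation
of $s=_{\e+\eta}t$ uses finitely many members of $\Gamma$. By (Max), this gives
robustness.

Now let $\U$ be robust. The implication from right to left is soundness. For the
other, let $D=\{\phi\mid\Gamma\fin\phi\}$. We claim that $\ol{F_D}$ satisfies
each axiom of $\U$. Let $\iota$ satisfy its hypotheses, fix $\eta>0$, and take
$\delta$ and $I_0$ as in the definition. Choose a substitution $\sigma$ such
that each $\sigma x$ is within $\min\{\delta/3,\eta\}$ of $\iota x$. Then
$d_D(\sigma u_j,\sigma v_j)<\delta_j+\delta$, so
$\sigma u_j=_{\delta_j+\delta}\sigma v_j\in D$ for $j\in I_0$. Hence
$\sigma s=_{\e+\eta}\sigma t\in D$ and $d(\iota s,\iota t)\le\e+3\eta$. As
$\eta$ is arbitrary, the claim follows.

The generic assignment satisfies $\Gamma$. Thus, for any $s,t,\e$ with
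$\Gamma\models_{\CM(\U)}s=_\e t$, we have $d_D(s,t)\le\e$, and
Lemma~\ref{l:term} finishes the proof.
\end{proof}

\subsection{Finitary rules for arbitrary theories}

A Cauchy sequence can also be supplied one term at a time. Add the tautologies
$x=_\e y\vdash x=_\e y$ to $\U$. Number the hypotheses $u_j=_{\delta_j}v_j$ of
each axiom $J$ by an initial segment of $\NN$, and let $s=_\e t$ be its
conclusion. Let $V_n$ be the finite set of variables occurring in $s$, $t$ or
the hypotheses numbered at most $n$.

A \emph{promise} is a tuple $[J,n,\sigma,r]$ with $\sigma:V_n\to T$ and $r\ge0$.
Informally, it says that $\sigma$ lies within $r$ of a solution of the
hypotheses of $J$. There are two rules for promises, the second for $r'\le r$:
\begin{gather*}
\textbf{(Open)}\ \frac{[J,0,\sigma,r]}{\sigma s=_{\e+2r}\sigma t}\\[1ex]
\textbf{(Step)}\ \frac{[J,n+1,\sigma',r']\qquad
   \sigma x=_{r-r'}\sigma'x\ \ (x\in V_n)\qquad
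   \sigma u_j=_{\delta_j+2^{-n}}\sigma v_j\ \ (j\le n)}{[J,n,\sigma,r]}
\end{gather*}
A \emph{progressive derivation} from $\Gamma$ is a possibly infinite tree built
from members of $\Gamma$, instances of the logical axioms, (Open) and (Step), in
which \emph{each branch contains only finitely many equations}. Every node is a
finite expression and has finitely many premises.

\begin{theorem}[Finitary rules]\label{t:branches}
For every Banach theory, $\Gamma\models_{\CM(\U)}\phi$ if and only if $\phi$ has
a progressive derivation from $\Gamma$.
\end{theorem}
\begin{proof}
For soundness, fix a complete model and an assignment $\iota$ satisfying
$\Gamma$. The branch condition allows induction over the equation nodes, and
only (Open) needs an argument. Above it lies an infinite chain of promises
$[J,n,\sigma_n,r_n]$, whose side premises are true by induction. Since
$\sum_n(r_n-r_{n+1})\le r_0$, the sequence $\iota\sigma_nx$ converges for each
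variable $x$ of $J$. The limit assignment satisfies the hypotheses of $J$, hence
its conclusion. On $V_0$ it is within $r_0$ of $\iota\sigma_0$, which gives the
conclusion of (Open).

For completeness, let $D$ be the set of equations having progressive
derivations. Attaching progressive derivations to the side premises of one chain
of promises preserves the branch condition. Taking $J$ to be a tautology, with
constant $\sigma_n$ and $r_n=0$, shows that $D$ is closed under (Cont).

We claim that $\ol{F_D}$ satisfies each axiom $J$. Let $\iota$ satisfy its
hypotheses, and let $0<\eta\le1$. Choose $\sigma_nx$ within $2^{-n-2}\eta$ of
$\iota x$, and put $r_n=2^{-n}\eta$. Then
\[
 d_D(\sigma_nx,\sigma_{n+1}x)<r_n-r_{n+1},\qquad
 d_D(\sigma_nu_j,\sigma_nv_j)<\delta_j+2^{-n}.
\]
So all side premises lie in $D$, and $\sigma_0s=_{\e+2\eta}\sigma_0t\in D$.
Hence $d(\iota s,\iota t)\le\e+3\eta$, which proves the claim. Every consequence
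of $\Gamma$ in $\CM(\U)$ is therefore true under the generic assignment, and
belongs to $D$ by (Cont).
\end{proof}

\subsection{The metric coinduction principle}

We take Kozen's principle~\cite{Koz07} for the closed predicates that the
language can express by a finite set $P(x)$ of equations. For $t$ with pattern
$\theta\triangleright i$, and $x$ not occurring in $\Gamma$ or $\ol s$, the rule
is
\[
 \textbf{(MCoind)}\quad
 \frac{\Gamma\vdash P(u)\qquad\Gamma\cup P(x)\vdash P(t(\ol s[x/i]))}
      {\Gamma\vdash P((\mu i.t)(\ol s\setminus i))}.
\]
It is sound in every iterative algebra, because there the fixed point is the
limit of the iterates of any point. By Proposition~\ref{p:iter}, it adds nothing
to $\U^\mu$, and in particular it does not repair \eqref{e:claim}.

Matters are different without (Cont). Let the \emph{base system} consist of
$\U$, (Subst), (Assumpt), (Cut), the logical axioms other than (Approx), the
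fixed-point equations, and (Banach) for all symbols of $\Omega^\mu$.

\begin{theorem}[Coinduction in finite proofs]\label{t:coind}
Over the base system, {\rm(Approx)} has a finite proof from {\rm(MCoind)}. There
is a theory with one unconditional axiom in which some equation has a finite
proof from {\rm(MCoind)} and no finite proof from {\rm(Approx)}.
\end{theorem}
\begin{proof}
Assume $y=_\e t(\ol x[y/i])$, and let $P(z)$ be $y=_{\e/(1-a)}z$. Then $P(y)$
holds. By (Banach) and (Triang), $P$ is preserved by $t$, since
$\e+a\e/(1-a)=\e/(1-a)$. The conclusion of (MCoind) is that of (Approx).

For the second assertion take unary $f$ and $g$ with patterns
$\{\ang{\frac12}\}$ and $\{\ang1\}$, and the axiom $\vdash g(f(x))=_0g(x)$. With
$P(x)$ equal to $g(x)=_0g(y)$ and $u=y$, (MCoind) proves
\begin{equation}\label{e:sep}
 \vdash g(\mu1.f)=_0g(y).
\end{equation}
On $\NN\cup\{\infty\}$, put $f(n)=n+1$, $f(\infty)=\infty$, $g(n)=0$ and
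$g(\infty)=1$. Interpret $=_0$ as equality, and $=_\e$ as the total relation for
$\e>0$. Every nonempty word $w$ in $f,g$ has exactly one fixed point. For a
power of $f$ it is $\infty$. If $g$ occurs in $w$, then $w$ takes its values in
$\NN$ and is constant on $\NN$.

We can therefore interpret the symbols of $\Omega_k$ by unique fixed points,
inductively on $k$, maintaining the following invariant. Each term either has
the zero pattern and denotes a constant function, or denotes $w(x_j)$ and has as
its pattern $2^{-m}$ times the $j$-th unit vector, where $m$ counts the
occurrences of $f$ in $w$.

It suffices to check the axioms whose conclusion has index $0$. (Banach) holds
because a symbol depends only on arguments of positive weight. (Approx) holds by
uniqueness of fixed points. The other axioms are immediate, and (Subst),
(Assumpt) and (Cut) preserve truth. But \eqref{e:sep} fails at $y=0$.
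\end{proof}

\section{Inductive Definitions and the Complexity of Consequence}
\label{s:complexity}

Call a theory \emph{finite} if it has finitely many symbols and axioms, each
axiom has finitely many hypotheses, and all numbers involved are rational. A
judgement is \emph{finite} if it has finitely many hypotheses and rational
indices. We code such judgements by natural numbers. From recursion
theory~\cite[Chapter~16]{Rog67} we use the existence of a universal $\Sigma^1_1$
relation, of a $\Sigma^1_1$ set that is not $\Pi^1_1$, and Kleene's normal form
for $\Sigma^1_1$ relations.

\subsection{Monotone $\Sigma^1_1$ operators}

A monotone operator $\Phi$ on subsets of $\NN$ is $\Sigma^1_1$ if
``$n\in\Phi(S)$'' is a $\Sigma^1_1$ relation of $n$ and $S$. Its stages are
$\Phi^\xi=\Phi(\Phi^{<\xi})$, where $\Phi^{<\xi}=\bigcup_{\zeta<\xi}\Phi^\zeta$.
Their union $\Phi^\infty$ is the least fixed point. The \emph{closure ordinal}
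is the least $\xi$ with $\Phi^{<\xi}=\Phi^\infty$. A set is
\emph{$\Sigma^1_1$-inductive} if it is many-one reducible to such a
$\Phi^\infty$, and $\sigma^1_1$ denotes the supremum of the closure ordinals.

Constant operators show that all $\Sigma^1_1$ sets are $\Sigma^1_1$-inductive,
so a complete $\Sigma^1_1$-inductive set is not $\Pi^1_1$. For orientation only,
we recall that by a theorem of Solovay these sets are the winning regions of
$\Sigma^0_2$ games, and that by theorems of Grilliot and of Aczel and Richter
$\sigma^1_1$ is the least $\Sigma^1_1$-reflecting ordinal; see~\cite{Agu20}. It
is larger than $\omega_1^{\mathrm{CK}}$.

Take $K=\QQ$. The \emph{height} of a finite judgement $\Gamma\vdash\phi$ valid
in $\CM(\U)$ is the stage at which $\phi$ enters the inductively defined set
$D(\U^c,\Gamma)$. It exists by Theorem~\ref{t:complete} and
Proposition~\ref{p:iter}.

\begin{proposition}\label{p:upper}
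Let $\U$ be finite, and consider finite judgements only.
\begin{enumerate}
\item Those valid in $\CM(\U)$ form a $\Sigma^1_1$-inductive set, and their
heights are below $\sigma^1_1$.
\item Those in $\U^\mu$ form a $\Pi^1_1$ set.
\item Those $\Gamma\vdash s=_\e t$ with $\Gamma\fin s=_{\e+\eta}t$ for all
$\eta>0$ form a $\Pi^0_2$ set.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the monotone operator on pairs $(\Gamma,\phi)$ that performs one step
in the definition of $D(\U^c,\Gamma)$. Applying a Cauchy form requires the
existence of a substitution $X\to T$ under which a recursive list of hypotheses
has been obtained. This is a $\Sigma^1_1$ condition. The other clauses are
arithmetical, so (1) follows.

For $D(\U,\Gamma)$ all clauses are arithmetical. Membership in every set closed
under them is a $\Pi^1_1$ condition, which gives (2).

For (3), induction on a finite derivation of $s=_\delta t$ yields a derivation
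with rational indices of $s=_{\delta'}t$ for some $\delta'\le\delta$. Such
derivations can be enumerated, and $\eta$ may be taken rational.
\end{proof}

Fix the Cantor pairing $\ang{\cdot,\cdot}$. Code the empty sequence by $0$, and
the extension of $w$ by $k$ by $w*k=\ang{w,k}+1$. For $\alpha\in\NN^\NN$, let
$\alpha|i$ be the code of $(\alpha_0,\dots,\alpha_{i-1})$. A primitive recursive
$\rho:\NN^2\to\NN$ determines the operator
\[
 \Psi(S)=\{0\}\cup\bigl\{n+2\bigm|\exists\alpha\in\NN^\NN\ \forall i\ \
   \rho(n,\alpha|i)\in S\cup\{0\}\bigr\}.
\]

\begin{lemma}\label{l:normal}
For a suitable $\rho$, the set $\Psi^\infty$ is complete
$\Sigma^1_1$-inductive and the closure ordinal of $\Psi$ is $\sigma^1_1$.
\end{lemma}
\begin{proof}
Let $G(e,n,S)$ be a universal $\Sigma^1_1$ relation, and put
\[
 \Phi(S)=\bigl\{\ang{e,n}\bigm|G(e,n,S')\text{ for some }
   S'\subseteq\{m\mid\ang{e,m}\in S\}\bigr\}.
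\]
This operator is monotone and $\Sigma^1_1$. If $e$ defines a monotone operator,
the $e$-th section of $\Phi^\xi$ is the $\xi$-th stage of that operator. So
$\Phi$ has both of the required properties.

For $\beta\in\NN^\NN$, let $S_\beta=\{m\mid\exists i\ \beta_i=m+1\}$. By
monotonicity, $n\in\Phi(S)$ iff $n\in\Phi(S_\beta)$ for some $\beta$ with
$S_\beta\subseteq S$. By Kleene's normal form there is a primitive recursive $R$
such that
\[
 n\in\Phi(S_\beta)\iff\exists\gamma\,\forall i\ R(n,\beta|i,\gamma|i).
\]
Writing $\alpha_j=\ang{\beta_j,\gamma_j}$, define
\[
 \rho(n,\alpha|i)=\begin{cases}
  1&\text{if }R(n,\beta|i,\gamma|i)\text{ fails},\\
  \beta_{i-1}+1&\text{if it holds, }i>0\text{ and }\beta_{i-1}>0,\\
  0&\text{otherwise}.\end{cases}
\]
If $1\notin S$, then $n+2\in\Psi(S)$ iff $n\in\Phi(\{m\mid m+2\in S\})$. No
value of $\Psi$ contains $1$. Hence
$\Psi^\xi=\{0\}\cup\{n+2\mid n\in\Phi^\xi\}$ for every $\xi$.
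\end{proof}

\subsection{Two finite theories}

For now let $\rho$ be any primitive recursive function.

\textbf{Signature.} Take constants $0,\top$, a successor symbol written $x+1$,
symbols for $*$, $\rho$ and the finitely many auxiliary functions in their
primitive recursive definitions, a unary $P$ and a ternary $c$. The pattern of
each of these consists of the unit vectors, so it expresses nonexpansiveness.
Take also binary symbols $\oplus$ and $\cdot$ with pattern
$\{\ang{\frac12,\frac12}\}$. We write $\num n$ for the numeral of $n$.

\textbf{Common axioms.}
\begin{description}
\item[(A1)] The defining equations, with index $0$, of the primitive recursive
functions.
\item[(A2)] $\vdash P(0)=_0\top$ and $\vdash\top\oplus\top=_0\top$.
\item[(A3)] $\vdash c(n,w,k\cdot z)=_0P(\rho(n,w))\oplus c(n,w*k,z)$.
\end{description}
We arrange that no side of an equation in (A1) is a variable. To do so, define
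$\mathrm{id}(0)=0$ and $\mathrm{id}(x+1)=\mathrm{id}(x)+1$, and define the
projections by $\pi_j(\ol x)=\mathrm{id}(x_j)$. In any model of (A1), the
function symbols compute correctly on numerals.

\textbf{The theory $\U_0$} adds one ordinary quasi-equation:
\begin{description}
\item[(C)] $c(n,0,z)=_0\top\vdash P(n+2)=_0\top$.
\end{description}

\textbf{The theory $\U_\kappa$}, for rational $0<\kappa<1$, instead adds a
constant $o$, nonexpansive symbols $m,\ell,e$, and the axioms
\begin{description}
\item[(B1)] $\vdash\ell(n,z)=_{\kappa/2}m(c(n,0,z))$,
\item[(B2)] $\vdash m(\top)=_{\kappa/2}o$,
\item[(B3)] $\vdash e(\ell(n,z),o)=_0P(n+2)$,
\item[(B4)] $x=_\kappa y\vdash e(x,y)=_0\top$.
\end{description}
These imply (C). Indeed, if $c(n,0,z)=\top$, then (B1) and (B2) put $\ell(n,z)$
within $\kappa$ of $o$, and (B3) and (B4) apply.

\begin{lemma}\label{l:forward}
Every complete model of $\U_0$ satisfies $P(\num j)=_0\top$ for all
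$j\in\Psi^\infty$.
\end{lemma}
\begin{proof}
Let $S=\{j\mid P(\num j)=\top\}$, which contains $0$. It suffices to show
$\Psi(S)\subseteq S$. Suppose that $\rho(n,\alpha|i)\in S$ for all $i$. Since
$\cdot$ halves distances in its second argument, the limits
\[
 z_i=\lim_{p\to\infty}\ \num{\alpha_i}\cdot(\num{\alpha_{i+1}}\cdot
   (\cdots(\num{\alpha_p}\cdot0)))
\]
exist, and $z_i=\num{\alpha_i}\cdot z_{i+1}$. Put
$q_i=c(\num n,\num{\alpha|i},z_i)$. By (A1) and (A3), $q_i=\top\oplus q_{i+1}$.
By (A2), $d(q_i,\top)\le\frac12d(q_{i+1},\top)$. Distances are bounded, so
$q_0=\top$. Now (C) gives $n+2\in S$.
\end{proof}

\subsection{Models}

Fix $\kappa$ and put $b=\min\{\kappa/2,1-\kappa\}$. For $\U_0$ any choice of
$\kappa$ will do. Let $\Fam$ be a nonempty family of subsets of $\NN$, each
containing $0$. We use three complete spaces:
\begin{itemize}
\item $N=\NN$, with the discrete metric;
\item $Z=\NN^\NN$, where sequences that first differ at index $i\ge0$ have
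distance $2^{-i-1}$;
\item $Q=[0,b]^\Fam$, with the supremum metric.
\end{itemize}
The arithmetical symbols have their usual meaning on $N$. The operation
$\cdot:N\times Z\to Z$ prefixes a number to a sequence, $\top\in Q$ is the zero
function, and $\oplus$ is the midpoint on $Q$. Define $P:N\to Q$ and
$c:N\times N\times Z\to Q$ by
\[
 P(j)(S)=\begin{cases}0&j\in S,\\ b&j\notin S,\end{cases}\qquad
 c(n,w,\alpha)=\sum_{i\ge0}2^{-i-1}
   P\bigl(\rho(n,w*\alpha_0*\cdots*\alpha_{i-1})\bigr).
\]
If $\alpha,\alpha'$ first differ at index $i$, the summands numbered
$0,\dots,i$ in $c(n,w,\alpha)$ and $c(n,w,\alpha')$ agree. The remaining ones
contribute at most $2^{-i-1}b$, so $c$ is nonexpansive. The other patterns and
(A1)--(A3) are immediate. For $S\in\Fam$ we have
\begin{equation}\label{e:zero}
 c(n,0,\alpha)(S)=0\iff\forall i\ \ \rho(n,\alpha|i)\in S .
\end{equation}

To obtain a one-sorted algebra $A(\Fam)$, take the disjoint union of the three
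spaces. Retract the union onto each summand by sending all other summands to a
base point, which we take to be $0$, the zero sequence and $\top$ respectively.
These retractions are nonexpansive. Extend each operation by first retracting
its arguments onto the appropriate summands. This preserves the patterns. It
also preserves every axiom in which no side of an equation is a variable,
because each variable is then retracted in the same way at all its occurrences.

Thus $A(\Fam)$ is a complete model of (A1)--(A3). By \eqref{e:zero},
$A(\{\Psi^\infty\})$ is a model of $\U_0$.

\begin{lemma}\label{l:model}
Both $\U_0$ and $\U_\kappa$ have a complete model in which
$d(P(\num j),\top)=b$ for every $j\notin\Psi^\infty$.
\end{lemma}
\begin{proof}
For $\U_0$ use $A(\{\Psi^\infty\})$, in which $Q=[0,b]$. For $\U_\kappa$ we add
a fourth summand
\[
 W=\{o\}\sqcup Q\sqcup(N\times Z).
\]
Let $d'$ be the disjoint union metric on $W$. Define $H:W\to[0,1]$ by
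\[
 H(o)=0,\qquad H(q)=\kappa/2+q,\qquad H(n,\alpha)=\kappa+c(n,0,\alpha),
\]
and give $W$ the metric
\[
 d(x,y)=\max\bigl\{|H(x)-H(y)|,\ \tfrac\kappa2\,d'(x,y)\bigr\}.
\]
As $H$ is nonexpansive for $d'$, we have $\frac\kappa2d'\le d\le d'$. So $W$ is
complete, and the inclusions $m:Q\to W$ and $\ell:N\times Z\to W$ are
nonexpansive.

Define $e:W\times W\to Q$ by $e((n,\alpha),o)=P(n+2)$, with value $0$ on all
other pairs. If $d'(x,x')<1$ and $d'(y,y')<1$, then $e(x,y)=e(x',y')$. Otherwise
the two pairs are at distance at least $\kappa/2\ge b$. Hence $e$ is
nonexpansive.

The distances in (B1) and (B2) both equal $\kappa/2$, and (B3) holds by
definition. For (B4), only the pairs $((n,\alpha),o)$ matter. Their distance is
$\kappa+c(n,0,\alpha)$. If this is at most $\kappa$, then \eqref{e:zero} gives
$n+2\in\Psi(\Psi^\infty)=\Psi^\infty$, so $e$ has value $0$.

Pass to one sort as before. Axiom (B4) survives because the retraction onto $W$
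is nonexpansive.
\end{proof}

\subsection{The lower bounds}

\begin{theorem}[Optimality]\label{t:optimal}
Take $\rho$ from Lemma~\ref{l:normal}, and let $\U$ be $\U_0$ or $\U_\kappa$.
Each of these is a finite theory with exactly one conditional axiom.
\begin{enumerate}
\item For $0\le\e<b$, we have $\models_{\CM(\U)}P(\num j)=_\e\top$ if and only
if $j\in\Psi^\infty$. Hence the closed equations with index $0$ that are valid
in $\CM(\U)$ form a complete $\Sigma^1_1$-inductive set.
\item No sound calculus whose derivable finite judgements form a $\Pi^1_1$ set
is complete for $\CM(\U)$. For any such calculus, and in particular for
$\U^\mu$, there is a valid equation $P(\num j)=_0\top$ such that
$P(\num j)=_\e\top$ is underivable for all rational $\e<b$.
\item The heights of the equations valid in $\CM(\U_0)$ have supremum
$\sigma^1_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Lemmas~\ref{l:normal}, \ref{l:forward} and~\ref{l:model}
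and Proposition~\ref{p:upper}.

For (2), the numbers $j$ for which $P(\num j)=_\e\top$ is derivable for some
rational $\e<b$ form a $\Pi^1_1$ subset of $\Psi^\infty$. This subset is proper
because $\Psi^\infty$ is not $\Pi^1_1$.

For (3), Proposition~\ref{p:upper} gives the upper bound. Let $D^\xi$ be the
stages of $D(\U_0^c,\emptyset)$. Put $S_\xi=\Psi^{<\xi}\cup\{0\}$ and
$A_\xi=A(\{S\mid S_\xi\subseteq S\subseteq\NN\})$. For $\zeta<\xi$, restricting
the functions in $Q$ gives a nonexpansive homomorphism $A_\zeta\to A_\xi$. It
preserves all terms by Lemma~\ref{l:iter}(3). Assign $0\in N$ to every variable.
We show by induction on $\xi$ that
\begin{equation}\label{e:stage}
 \text{every equation in $D^{<\xi}$ is true in $A_\xi$.}
\end{equation}
Let $\phi\in D^\zeta$ with $\zeta<\xi$. Its premises are true in $A_\zeta$, and
it suffices to prove $\phi$ in $A_{\zeta+1}$. If $\phi$ comes from a logical
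axiom, from (Cont), or from a Cauchy form of (A1)--(A3), it is already true in
the complete algebra $A_\zeta$.

Suppose that $\phi$ comes from the $k$-th Cauchy form of (C). As in
Lemma~\ref{l:cauchy}, its premises give a Cauchy sequence of assignments in
$A_\zeta$ whose limit satisfies $c(n,0,z)=_0\top$. Let $\hat n\in N$ be the
retraction of the limit value of $n$. Evaluating at $S_\zeta$ and using
\eqref{e:zero}, we get $\hat n+2\in\Psi^\zeta$. The image of the limit
assignment in $A_{\zeta+1}$ therefore satisfies $P(n+2)=_0\top$. The image of
the $k$-th assignment is within $2^{-k}$ of it, so $\phi$ is true in
$A_{\zeta+1}$. This proves \eqref{e:stage}.

Given $0<\xi<\sigma^1_1$, choose $j\in\Psi^\infty\setminus\Psi^{<\xi}$. The valid
equation $P(\num j)=_0\top$ is false in $A_\xi$, as evaluation at $S_\xi$ shows.
By \eqref{e:stage}, its height is at least $\xi$.
\end{proof}

The hypothesis of (B4) is as simple as it can be. A hypothesis $x=_\kappa y$
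between variables can be eliminated by substitution if $\kappa=0$, and dropped
if $\kappa\ge1$. A theory having only such hypotheses is thus equivalent to an
unconditional one, to which Theorem~\ref{t:finite} applies. Every rational
$\kappa$ strictly between $0$ and $1$ already permits the full complexity.

The same construction shows that the other two bounds in
Proposition~\ref{p:upper} are sharp. In particular, no recursively enumerable
calculus can remove the error $\eta$ from Theorem~\ref{t:finite}.

\begin{proposition}
There is a finite unconditional theory whose valid finite judgements form a
$\Pi^0_2$-complete set. There is a finite theory $\U$ for which the finite
judgements in $\U^\mu$ form a $\Pi^1_1$-complete set.
\end{proposition}
\begin{proof}
Let $\rho(n,w)=\rho'(n,i)$ depend only on $n$ and the length $i$ of $w$. Let
$z_*$ be the closed term naming the fixed point of $z\mapsto0\cdot z$. In the
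proof of Lemma~\ref{l:forward} we may now take $\alpha=(0,0,\dots)$ and
$z_i=z_*$, so the argument works in every iterative model.

For the first assertion let $\rho'(n,i)=\ang{n,i}+1$, and let $h$ be a primitive
recursive function with range
\[
 S=\{0\}\cup\{\ang{n,i}+1\mid\text{machine $n$ halts on input $i$}\}.
\]
Take (A1)--(A3), including the equations for $h$, and $\vdash P(h(x))=_0\top$.
If machine $n$ is total, the argument just mentioned gives
$c(\num n,0,z_*)=_0\top$. Otherwise this equation fails in the model
$A(\{S\})$. Totality is $\Pi^0_2$-complete.

For the second, take a primitive recursive tree $Y$ such that the nodes lying on
no infinite path of $Y$ form a $\Pi^1_1$-complete set. Let
$\rho'(n,i)=(n*i)+2$ if $n*i\in Y$, and $\rho'(n,i)=0$ otherwise. Then
$n+2\in\Psi^\infty$ iff $n$ lies on no infinite path of $Y$. By
Proposition~\ref{p:iter} and Lemma~\ref{l:model}, $\vdash P(\num j)=_0\top$
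belongs to $\U_0^\mu$ exactly when $j\in\Psi^\infty$.
\end{proof}

\section{Conclusions and related work}

The calculus of~\cite{MPP21} is the logic of iterative metric algebras. Adding
(Lim) gives the logic of complete metric algebras for every Banach theory, and
the resulting rise in complexity is unavoidable. The derivations of the Conway
and iteration laws in~\cite{MPP21} do not use \eqref{e:claim}, so our
counterexamples do not affect them. Our term models follow the method
of~\cite{MPP16}, and the name ``iterative algebra'' is borrowed from its
non-metric analogue~\cite{Nel83}.

Cauchy completion preserves models of the continuous theories
of~\cite{MPP16}. Bacci, Mardare, Panangaden and Plotkin~\cite{BMPP24} use this
to construct free complete algebras, and give an example showing that
preservation fails for other conditional theories. Ford, Milius and
Schr\"oder~\cite[Example~4.8]{FMS21} and Mardare, Ghani and
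Rischel~\cite{MGR25} axiomatize complete spaces by limit operations whose
arities are countable metric spaces, within logics for which they prove
completeness. The idea of putting Cauchy sequences into the context is theirs.
Their terms can be infinite, and being well formed depends on provable
distances. Theorem~\ref{t:complete} keeps finite terms and admits arbitrary
terms in hypotheses. We know of no earlier determination of the complexity of
consequence over complete quantitative algebras.

Robustness is a proof-theoretic relative of the continuous families of
implications studied by Hino~\cite{Hin17}, who also proves a weak compactness
theorem. The conclusion of Theorem~\ref{t:finite} has the form of the
approximate completeness theorem for continuous logic of Ben Yaacov and
Pedersen~\cite{BP10}. Mio~\cite{Mio25} and Mio and Riba~\cite{MR26} study the
stronger requirement that each exact bound have a finite proof. Infinite
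derivations governed by a condition on branches are familiar from other
fixed-point logics; see, for example,~\cite{BS11}.

Theorem~\ref{t:range} concerns all judgements, including those with infinitely
many hypotheses. We leave open the problem of characterizing the theories for
which $\U^\mu$ is complete just for finite judgements.

\begin{thebibliography}{BMPP24}

\bibitem[Agu20]{Agu20}
J.~P. Aguilera.
\newblock $F_\sigma$ games and reflection in $L(\RR)$.
\newblock {\em Journal of Symbolic Logic}, 85, 2020. arXiv:1906.11762.

\bibitem[BMPP24]{BMPP24}
G.~Bacci, R.~Mardare, P.~Panangaden, and G.~Plotkin.
\newblock Sum and tensor of quantitative effects.
\newblock {\em Logical Methods in Computer Science}, 20(4:9), 2024.

\bibitem[BP10]{BP10}
I.~Ben~Yaacov and A.~P. Pedersen.
\newblock A proof of completeness for continuous first-order logic.
\newblock {\em Journal of Symbolic Logic}, 75(1), 2010.

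\bibitem[BS11]{BS11}
J.~Brotherston and A.~Simpson.
\newblock Sequent calculi for induction and infinite descent.
\newblock {\em Journal of Logic and Computation}, 21(6), 2011.

\bibitem[FMS21]{FMS21}
C.~Ford, S.~Milius, and L.~Schr\"oder.
\newblock Monads on categories of relational structures.
\newblock In {\em CALCO}, 2021. arXiv:2107.03880.

\bibitem[Hin17]{Hin17}
W.~Hino.
\newblock Continuous varieties of metric and quantitative algebras.
\newblock arXiv:1703.03535, 2017.

\bibitem[Koz07]{Koz07}
D.~Kozen.
\newblock Coinductive proof principles for stochastic processes.
\newblock {\em Logical Methods in Computer Science}, 3(4:8), 2007.

\bibitem[MGR25]{MGR25}
R.~Mardare, N.~Ghani, and E.~Rischel.
\newblock Metric equational theories.
\newblock In {\em GandALF}, 2025. arXiv:2509.14094.

\bibitem[Mio25]{Mio25}
M.~Mio.
\newblock Compact quantitative theories of convex algebras.
\newblock In {\em MFPS}, 2025. arXiv:2511.04201.

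\bibitem[MPP16]{MPP16}
R.~Mardare, P.~Panangaden, and G.~Plotkin.
\newblock Quantitative algebraic reasoning.
\newblock In {\em LICS}, pages 700--709, 2016.

\bibitem[MPP21]{MPP21}
R.~Mardare, P.~Panangaden, and G.~Plotkin.
\newblock Fixed-points for quantitative equational logics.
\newblock In {\em LICS}, 2021. Numbering refers to arXiv:2106.15932.

\bibitem[MR26]{MR26}
M.~Mio and C.~Riba.
\newblock Compact quantitative equational theories as monad restrictions.
\newblock In {\em MFPS}, 2026. arXiv:2610.13201.

\bibitem[Nel83]{Nel83}
E.~Nelson.
\newblock Iterative algebras.
\newblock {\em Theoretical Computer Science}, 25, 1983.

\bibitem[Rog67]{Rog67}
H.~Rogers, Jr.
\newblock {\em Theory of Recursive Functions and Effective Computability}.
\newblock McGraw-Hill, 1967.

\end{thebibliography}
\end{document}
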